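\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Decomposing pro-$p$ extensions of centralizers]{A short proof of the decomposition theorem for pro-$p$ extensions of centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a finitely generated pro-$p$ group acting on a pro-$p$ tree with procyclic edge stabilizers is the fundamental pro-$p$ group of a finite graph of pro-$p$ groups. From it we obtain the decomposition theorem of Snopce and Zalesskii for the pro-$p$ analogues of limit groups. Earlier proofs depend on the structure theory of virtually free pro-$p$ groups. Ours replaces that theory by the Krull--Schmidt theorem for finite-dimensional modules.
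\end{abstract}

\maketitle

\section{Introduction}

Bass--Serre theory recovers a group acting on a tree from the quotient graph and the stabilizers. For a pro-$p$ group $G$ acting on a pro-$p$ tree $T$ the same procedure works when $T/G$ is finite, but it breaks down in general. Snopce and Zalesskii \cite{SZ} nevertheless obtained a finite graph of groups for finitely generated $G$ and procyclic edge stabilizers, provided that the action is acylindrical or that $G$ is generated by vertex stabilizers. Our first aim is a short proof of this result, in the following form.

\begin{theoremA}
Let a finitely generated pro-$p$ group $G$ act on a pro-$p$ tree $T$ with procyclic edge stabilizers. Then $G=\Pi_1(\G,\Gamma)$ for a finite graph of pro-$p$ groups $(\G,\Gamma)$ with the following properties.
\begin{itemize}
\item[(1)] The vertex groups are finitely generated and are stabilizers of vertices of $T$. The stabilizer of any vertex or edge of $T$ is conjugate into a vertex group.
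\item[(2)] Every non-trivial edge group is the stabilizer of an edge of $T$. If the action is acylindrical, so is every trivial edge group.
\item[(3)] If $G$ is generated by vertex stabilizers, then $\Gamma$ is a tree.
\item[(4)] Suppose that every edge stabilizer is conjugate into one of finitely many edge stabilizers. Then $(\G,\Gamma)$ can be chosen so that every edge stabilizer is conjugate into an edge group.
\end{itemize}
\end{theoremA}

This contains Theorem A of \cite{SZ} except on two points, where the statement given there is false. It asserts that trivial edge groups are edge stabilizers also when $G$ is generated by vertex stabilizers, and it asserts the conclusion of (4) without its hypothesis, which is evidently necessary. Examples \ref{ex1} and \ref{ex2} refute these two assertions. Neither is needed for the application that follows.

Kochloukova and Zalesskii \cite{KZ} introduced a class $\mathcal L$ of pro-$p$ analogues of limit groups. Its members are the finitely generated subgroups of iterated extensions of centralizers of free pro-$p$ groups, and the least number of extensions required is the \emph{weight}. The main theorem of \cite{SZ} makes induction on the weight possible. We prove it exactly as stated there.

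\begin{theoremB}
A group $G\in\mathcal L$ of weight $n\geq1$ is the fundamental pro-$p$ group of a finite graph of pro-$p$ groups whose vertex groups are finitely generated and whose edge groups are trivial or infinite procyclic. If $G$ is non-abelian, then some vertex group is non-abelian, and every non-abelian vertex group lies in $\mathcal L$ and has weight at most $n-1$.
\end{theoremB}

The two alternative hypotheses of \cite{SZ} were removed by Wilton and Zalesskii \cite[Corollary 3.3]{WZ}, and Chatzidakis and Zalesskii \cite{CZ} bounded the number of vertices of $\Gamma$ by $2d(G)-1$. All three papers write $G$ as an inverse limit of virtually free pro-$p$ groups and decompose these by a substantial structure theorem, either \cite[Theorem 3.8]{HZZ} or \cite[Theorem 1.1]{HZ}. They then have to make the resulting graphs of groups compatible.

We use neither virtually free groups nor inverse systems of graphs of groups. A pro-$p$ tree on a set $X$ of vertices is the same thing as a basis, made of differences $y-x$, of the augmentation module of $X$. If every vertex stabilizer fixes a point of $X$, then at each finite level this module is a direct summand of the edge module of $T$. The Krull--Schmidt theorem selects a basis for it among the edges. A dimension count shows that boundedly many orbits suffice for $X$, and compactness does the rest.

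Moving a tree onto a retract of its vertex set is an idea from the abstract theory, due to Dicks and Dunwoody \cite{DD}. Permutation modules play a part in \cite{HZ}, and Wingberg \cite{W} applied the Krull--Schmidt theorem to augmentation ideals to study free pro-$p$ products. Our dimension count is a linear version of \cite[Lemmas 2.1 and 2.2]{SZ}, and it gives the bound of \cite{CZ}.

\medskip
\noindent\textit{Organization.} Section 2 contains the proof of Theorem A and the two examples. Theorem B is deduced in Section 3.

\medskip
\noindent\textit{Notation.} Subgroups are closed and maps are continuous. We write $d(G)$ for the minimal number of topological generators, $\Phi(G)$ for the Frattini subgroup and $G_t$ for the stabilizer of $t$. We put $k=\mathbb F_p$ and $H_1(G)=H_1(G,k)=G/\Phi(G)$. For a profinite space $Z$, the kernel of the augmentation $k[[Z]]\to k$ is denoted by $I(Z)$. The $U$-coinvariants of a module $M$ are denoted by $M_U$.

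\section{Decomposing pro-$p$ groups that act on a pro-$p$ tree with procyclic edge stabilizers}

We follow the conventions of \cite{RZ}. Let $T$ be a profinite graph with vertex set $V$, and let $(E^*,*)=T/V$ be its pointed space of edges. Then $T$ is a \emph{pro-$p$ tree} if $\delta(e)=d_1(e)-d_0(e)$ defines an isomorphism
\[
\delta\colon k[[E^*,*]]\longrightarrow I(V).
\]
Besides basic homology, we use three standard facts.

\begin{itemize}
\item[(F1)] If a pro-$p$ group $K$ acts on a pro-$p$ tree $T$ and fixes a vertex, then its fixed point set $T^K$ is a pro-$p$ subtree \cite[Theorem 3.7]{RZ}. In particular, if $K$ fixes two vertices, then it fixes an edge.
\item[(F2)] If a pro-$p$ group $G$ acts on a pro-$p$ tree $S$ with \emph{finite} quotient $\Gamma$, then $G=\Pi_1(\G,\Gamma)$, where each $\G(m)$ is the stabilizer of a suitable preimage of $m$ \cite[Proposition 4.4]{ZM}, \cite[Theorem 6.6.1]{R}.
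\item[(F3)] (Krull--Schmidt.) If a finite-dimensional module $L$ is the direct sum of indecomposable submodules $L_i$, then every direct summand of $L$ has a complement which is the sum of some of the $L_i$ \cite[Theorem 12.9]{AF}.
\end{itemize}
A transitive permutation module of a finite $p$-group over $k$ is indecomposable, because its space of fixed vectors is one-dimensional. So (F3) applies to the decomposition of a permutation module into orbits.

\begin{lem}\label{finite}
Let a finite group $Q$ act on a profinite space $Z$. Let $Z_0\subseteq Z$ be a finite invariant subset, and let $f$ be a $Q$-map from $Z$ to a finite $Q$-set. Then there is a $Q$-map $s\colon Z\to Z$ with finite image which fixes $Z_0$ pointwise and satisfies $fs=f$.
\end{lem}

\begin{proof}
Each $z\in Z$ has arbitrarily small clopen $Q_z$-invariant neighbourhoods $O_z$ on which $f$ is constant and such that $qO_z\cap O_z=\emptyset$ for $q\notin Q_z$. Sending $qO_z$ to $qz$ gives a $Q$-map $QO_z\to Qz$ that preserves $f$. Cover $Z$ by a finite list of sets $QO_z$, beginning with pairwise disjoint ones centred at the orbits of $Z_0$. At each point, use the map on the first set of the list that contains it.
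\end{proof}

From now on $G$ and $T$ are as in Theorem A, $d=d(G)$, and $U$ denotes an open normal subgroup of $G$. Let $P(U)$ be the quotient of $k[[V]]$ by the kernel of $I(V)\to I(V)_U$. Thus we have an exact sequence of $G$-modules
\[
0\longrightarrow I(V)_U\longrightarrow P(U)\longrightarrow k\longrightarrow 0,
\qquad I(V)_U\cong k[[E^*/U,*]].
\]
As $U$ acts trivially on both ends, $\Phi(U)$ acts trivially on $P(U)$. Note that $\Phi(U)$ is open, since $G$ is finitely generated. Write $\bar v$ for the image of $v\in V$ in $P(U)$. The map $k[[V]]\to k[[V/U]]$ factors through $P(U)$, so
\begin{equation}\label{stab}
\text{the stabilizer of $\bar v$ is contained in $G_vU$.}
\end{equation}

Let $X\subseteq V$ be a union of finitely many orbits. Its image $\bar X\subseteq P(U)$ is finite. We denote by $M(U)$ the image of $I(X)$ in $I(V)_U$, that is, the finite module spanned by the differences of elements of $\bar X$.

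\begin{definition}
A union $X\subseteq V$ of finitely many orbits is \emph{$U$-full} if every vertex stabilizer $G_v$ fixes a point of $\bar X$. It is \emph{full} if every $G_v$ fixes a point of $X$.
\end{definition}

A full set is $U$-full for every $U$. For each $U$ a $U$-full set exists: there are only finitely many subgroups of the form $G_v\Phi(U)$, and it suffices to take the orbit of one vertex for each of them. The next proposition is the heart of the proof.

\begin{pro}\label{basis}
Let $X$ be $U$-full.
\begin{itemize}
\item[(a)] The natural map $I(X)\to M(U)$ extends to a $G$-homomorphism $\rho\colon I(V)\to M(U)$. Hence $M(U)$ is a direct summand of $I(V)_U$.
\item[(b)] There are edges $e_1,\dots,e_m$ of $T$ and vertices $x_j,y_j\in X$ such that $G_{e_j}$ fixes $\bar x_j$ and $\bar y_j$, and
\[
\bigoplus_{j=1}^m k[G/G_{e_j}U]\longrightarrow M(U),\qquad gG_{e_j}U\mapsto g(\bar y_j-\bar x_j),
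\]
is an isomorphism.
\end{itemize}
\end{pro}

\begin{proof}
(a) Apply Lemma \ref{finite} to $Z=V/\Phi(U)$ and $Z_0=X/\Phi(U)$, with $f$ constant. The stabilizer of each point of the finite set $s(Z)$ has the form $G_v\Phi(U)$, so it fixes a point of $\bar X$. Therefore $Z_0\to\bar X$ extends, orbit by orbit, to a $G$-map $s(Z)\to\bar X$. Composing, we get a $G$-map $r\colon V\to\bar X$ with $r(x)=\bar x$ for $x\in X$. Extend $r$ linearly and let $\rho$ be its restriction to $I(V)$. Since $U$ acts trivially on $M(U)$, the map $\rho$ factors through $I(V)_U$, and there it is a projection onto $M(U)$.

(b) Regard $\rho$ as defined on $I(V)_U=k[[E^*/U,*]]$. Apply Lemma \ref{finite} to $Z=E^*/U$, with $Z_0=\{*\}$ and $f=\rho|_Z$, and extend $s$ linearly. Its image $L$ is a permutation module on finitely many orbits $G/G_eU$. As $\rho s=\rho$, the map $s|_{M(U)}$ is a right inverse of $\rho|_L$. So $\ker(\rho|_L)$ is a direct summand of $L$. By (F3) it has a complement $\bigoplus_j k[G/G_{e_j}U]$, which $\rho$ maps isomorphically onto $M(U)$. Choose $x_j,y_j\in X$ with $\bar x_j=r(d_0(e_j))$ and $\bar y_j=r(d_1(e_j))$.
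\end{proof}

\begin{lem}\label{count}
Let $X$ be a $U$-full set with $n$ orbits $Gz_1,\dots,Gz_n$, and let $Q_i$ be the image of $G_{z_i}$ in $Q=G/U$. Then
\begin{equation}\label{ranks}
\sum_{i=1}^n d(Q_i)\leq d+n-1 .
\end{equation}
If $X$ is a minimal $U$-full set, then $n\leq\max\{1,2d-1\}$.
\end{lem}

\begin{proof}
Keep the notation of Proposition \ref{basis}(b), and let $C_j$ be the cyclic group $G_{e_j}U/U$. The surjections $I(X)_G\to M(U)_G\to I(X/G)$ show that $\dim I(X)_G\geq m\geq n-1$. By Shapiro's lemma, the homology sequence of $0\to I(X)\to k[[X]]\to k\to0$ ends with
\[
H_1(G,I(X))\xrightarrow{\ \alpha\ }\bigoplus_iH_1(G_{z_i})\to H_1(G)\to I(X)_G\to k^n\to k\to0 .
\]
Hence $\dim\coker\alpha\leq d-m+n-1$. The map $I(X)\to k[X/U]$ factors through $M(U)$. So the composite of $\alpha$ with the surjection $\bigoplus_i H_1(G_{z_i})\to\bigoplus_i H_1(Q_i)$ factors through
\[
\beta\colon\ \bigoplus_jH_1(C_j)=H_1(Q,M(U))\longrightarrow H_1(Q,k[X/U])=\bigoplus_iH_1(Q_i).
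\]
It follows that
\begin{equation}\label{coker}
\dim\coker\beta\leq d-m+n-1\leq d .
\end{equation}
The domain of $\beta$ has dimension at most $m$, and this gives \eqref{ranks}.

Now let $X$ be minimal and $n\geq2$. For $x,y\in X$ we claim:
\begin{equation}\label{reduced}
\text{if $G_xU$ fixes $\bar y-\bar x$, then $y\in Gx$.}
\end{equation}
Indeed, by \eqref{stab} the stabilizer of $\bar x$ then fixes $\bar y$, so if $y\notin Gx$, then $X\setminus Gx$ is still $U$-full. Since $U$ fixes every $\bar y-\bar x$, it follows that no $Q_i$ is trivial. If exactly $c$ of the $Q_i$ are cyclic, then \eqref{ranks} gives $c+2(n-c)\leq d+n-1$, that is, $n\leq c+d-1$. It remains to show that $c\leq d$. By \eqref{coker}, it suffices to show that $\beta$ has zero component in $H_1(Q_i)$ whenever $Q_i$ is cyclic.

On $H_1(C_j)$, the map $\beta$ is the difference of the homomorphisms induced by the two $Q$-maps $Q/C_j\to X/U$ that send the trivial coset to $Uy_j$ and to $Ux_j$. Suppose that one of these points, say $Ux_j$, has cyclic stabilizer $D\leq Q$. If $C_j\neq D$, then $C_j\leq\Phi(D)$, and the corresponding homomorphism is zero. If $C_j=D$, then $y_j\in Gx_j$ by \eqref{reduced}, so both $Q$-maps are bijections onto the same orbit. They differ by an element of the $p$-group $N_Q(C_j)/C_j$, which acts trivially on the one-dimensional space $H_1(C_j)$. So the two homomorphisms cancel.
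\end{proof}

\begin{lem}\label{full}
There is a full set with at most $\max\{1,2d-1\}$ orbits. Its vertices have finitely generated stabilizers.
\end{lem}

\begin{proof}
Put $n=\max\{1,2d-1\}$. Let $F_U$ be the set of $(z_1,\dots,z_n)\in V^n$ such that every $G_v$ fixes a point of $(Gz_1\cup\dots\cup Gz_n)/U$. It is non-empty by Lemma \ref{count}. It is closed, because for each $v$ the condition says that some $Uz_i$ lies in the closed set $G\cdot(V/U)^{G_v}$. Also $F_{U'}\subseteq F_U$ for $U'\leq U$. By compactness some tuple lies in every $F_U$; let $X$ be the union of its orbits. Each $G_v$ fixes a point in each of the finite sets $X/U$, hence a point of $X=\varprojlim X/U$. So $X$ is full. The last assertion follows from \eqref{ranks}, applied for all $U$.
\end{proof}

Fix a minimal full set $X$ inside the one just found. Minimality means that, for $x,y\in X$,
\begin{equation}\label{minimal}
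G_x\leq G_y\quad\text{implies}\quad y\in Gx\ \text{ and hence }\ G_x=G_y ,
\end{equation}
the equality holding because a subgroup of a profinite group is never properly contained in a conjugate of itself.

\begin{thm}\label{tree}
There is a pro-$p$ $G$-tree $S$ with vertex set $X$ and with $S/G$ finite. Every non-trivial edge stabilizer of $S$ is the stabilizer of an edge of $T$.
\end{thm}

\begin{proof}
As $I(X)$ is closed in $I(V)=\varprojlim I(V)_U$, we have $I(X)=\varprojlim M(U)$. For $U'\leq U$, the module $M(U')$ is a direct summand of $I(V)_{U'}$, so $M(U')_U$ embeds in $I(V)_U$. Thus $M(U')_U=M(U)$. In particular, the number $m=\dim M(U)_G$ does not depend on $U$.

Let $B_U$ be the set of tuples $(x_j,y_j)_{j\leq m}\in X^{2m}$ for which there are subgroups $K_j(U)$, with $U\leq K_j(U)\leq G_{x_j}U$, such that
\begin{equation}\label{iso}
\bigoplus_j k[G/K_j(U)]\longrightarrow M(U),\qquad gK_j(U)\mapsto g(\bar y_j-\bar x_j),
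\end{equation}
is a well-defined isomorphism. Then $K_j(U)$ is determined by the tuple, being the stabilizer of $\bar y_j-\bar x_j$. The set $B_U$ is non-empty by Proposition \ref{basis}(b) and \eqref{stab}. It is closed, since membership depends only on the image of the tuple in the finite set $(X/\Phi(U))^{2m}$. Taking $U$-coinvariants shows that $B_{U'}\subseteq B_U$ for $U'\leq U$, with $K_j(U)=K_j(U')U$.

Choose a tuple lying in every $B_U$, and put $K_j=\bigcap_UK_j(U)$. Then $K_jU=K_j(U)$ and $K_j\leq G_{x_j}$. The inverse limit of the maps \eqref{iso} is an isomorphism
\begin{equation}\label{limit}
\bigoplus_j k[[G/K_j]]\longrightarrow I(X),\qquad gK_j\mapsto g(y_j-x_j).
\end{equation}
The group $K_j$ fixes $x_j$ and $y_j-x_j$, so it fixes $y_j$. Let $S$ be the graph with vertex set $X$ and edge set $\bigsqcup_jG/K_j$, the edge $gK_j$ going from $gx_j$ to $gy_j$. Then \eqref{limit} says precisely that $S$ is a pro-$p$ tree.

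Now fix $j$ and write $K,x,y$ for $K_j,x_j,y_j$. Define $\lambda_U\colon I(V)\to k$ by applying the map $\rho$ of Proposition \ref{basis}(a) and adding up the coordinates in the $j$-th summand of \eqref{iso}. Then $\lambda_U(y-x)=1$. Moreover, for an edge $e$ of $T$,
\begin{equation}\label{lambda}
\text{if $\lambda_U(\delta e)\neq0$, then $G_e$ fixes a point of $G/KU$,}
\end{equation}
because $G_e$ fixes $\rho(\delta e)$ and its non-trivial orbits on $G/KU$ have size divisible by $p$.

Suppose that $K\neq1$, and choose $U$ not containing $K$. By (F1), $y-x$ lies in the closed span of the $\delta e$ with $e$ an edge of $T^K$. So $\lambda_U(\delta e)\neq0$ for some edge $e$ with $K\leq G_e$. By \eqref{lambda}, $G_eU$ is conjugate into its subgroup $KU$, and therefore $G_eU=KU$. The subgroups of the procyclic group $G_e$ form a chain, so $G_e\cap U\leq K$. Hence $G_e=K(G_e\cap U)=K$.
\end{proof}

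Applying (F2) to $S$ gives $G=\Pi_1(\G,\Gamma)$ with $\Gamma=S/G$. By Lemma \ref{full} and Theorem \ref{tree}, this decomposition satisfies (1) and the first half of (2) in Theorem A. The remaining assertions are supplements, which Theorem B does not require.

\subsection{Acylindrical actions}
As in \cite[Definition 1]{SZ}, the action is \emph{$\ell$-acylindrical} if $T^{G_e}$ has diameter at most $\ell$ whenever $G_e\neq1$, and it is \emph{acylindrical} if this holds for some $\ell$. The following lemma completes the proof of (2).

\begin{lem}
If the action is $\ell$-acylindrical and some edge of $S$ has trivial stabilizer, then so does some edge of $T$.
\end{lem}

\begin{proof}
Keep the notation of the last proof, with $K=1$, and suppose that $G_e\neq1$ for every edge $e$ of $T$. By \eqref{limit}, all the $\lambda_U$ have the same restriction $\lambda$ to $I(X)$. If $z,z'\in X$ are joined by a finite path in $T$, then $\lambda(z'-z)=0$: choose $U$ containing the stabilizer of none of the edges of the path, and use \eqref{lambda}.

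The set $R$ of pairs $(v,z)\in V\times X$ at distance at most $\ell$ in $T$ is compact. Each $G_e$ fixes a point of $X$, so the projection of $R$ to $V$ contains the endpoints of all edges. These are dense in $V$, as $T$ is connected and has more than one vertex. So $R$ projects onto $V$. Therefore $\varphi(v)=\lambda(z-x)$, for $(v,z)\in R$, is a well-defined continuous function on $V$, and it takes equal values at the two ends of each edge. Since $T$ is connected, $\varphi$ is constant. But $\varphi(x)=0$ and $\varphi(y)=1$.
\end{proof}

\subsection{Groups generated by stabilizers}
The epimorphism from $G$ to the free pro-$p$ group $\pi_1(\Gamma)$ kills the vertex groups, and so by (1) it kills all vertex stabilizers. If these generate $G$, then $\pi_1(\Gamma)=1$. This proves (3). Trivial edge groups, however, may be unavoidable in this case even when no edge stabilizer is trivial.

\begin{example}\label{ex1}
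Let $G$ be free pro-$p$ on $a,b$, and put $a_i=a^{p^i}$, $b_i=b^{p^i}$. For $n\geq1$ consider the segment of groups with vertex groups
\[
\langle a_0\rangle,\dots,\langle a_{n-1}\rangle,\ \langle a_n,b_n\rangle,\ \langle b_{n-1}\rangle,\dots,\langle b_0\rangle
\]
and edge groups $\langle a_1\rangle,\dots,\langle a_n\rangle,\langle b_n\rangle,\dots,\langle b_1\rangle$. Its fundamental pro-$p$ group is $G$, because $\langle a_n,b_n\rangle$ is free on $a_n,b_n$. Let $T_n$ be its standard tree. Collapsing the two middle orbits of edges gives $G$-maps $T_{n+1}\to T_n$, and $T=\varprojlim T_n$ is a pro-$p$ tree. Each edge stabilizer of $T$ is conjugate to some $\langle a_i\rangle$ or $\langle b_i\rangle$. Each vertex stabilizer is of this form or trivial, and the vertex stabilizers generate $G$.

Suppose that a decomposition of $G$ satisfies (1) and has only non-trivial edge groups. Each vertex group embeds in one of the two coordinate axes of $G^{\rm ab}=\Z_p^2$, and adjacent vertex groups embed in the same axis. So $a$ and $b$ cannot both be conjugate into vertex groups, contrary to (1).
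\end{example}

\subsection{Edge stabilizers}
To prove (4), take a smallest family of edge stabilizers as in its hypothesis. Each member $G_e$ is then maximal among edge stabilizers. If both ends of $e$ lie in $X$, then $G_e$ fixes an edge of $S$ by (F1), and so it is conjugate into an edge group. Otherwise $e$ has an end $v\notin X$. The group $G_v$ also fixes a point of $X$, so it fixes an edge of $T$, and maximality gives $G_v=G_e$. After translating $e$ we may assume that $G_v$ lies in a vertex group. Attach a pending edge at that vertex, with edge group $G_e$ and new vertex group $G_v$. This changes neither the fundamental group nor properties (1)--(3). Doing so for each such member of the family finishes the proof of Theorem A. \qed

\begin{example}\label{ex2}
Let $G=\Z_p^2$ act on the space $Z=\Z_p\times\Z_p$ by
\[
(a,b)\cdot(\mu,z)=(\mu,z+a+\mu b).
\]
Let $T$ be the cone on $Z$, with one edge from a fixed apex to each point of $Z$. This is a pro-$p$ tree of diameter $2$, so the action is acylindrical, and $G$ is itself a vertex stabilizer. The edge stabilizers are the groups $\langle(-\mu,1)\rangle$, $\mu\in\Z_p$. These are infinitely many distinct maximal procyclic subgroups of an abelian group, so they cannot all be conjugate into finitely many procyclic edge groups.
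\end{example}

\section{Decomposing the groups of the class $\mathcal L$}

We recall the definition from \cite{KZ}. Let $G_0$ be a free pro-$p$ group of finite rank, and form successively $G_n=G_{n-1}\amalg_CA$. Here $C$ is a self-centralized procyclic subgroup of $G_{n-1}$, and $A$ is a free abelian pro-$p$ group of finite rank having $C$ as a direct summand. The class $\mathcal L$ consists of the finitely generated subgroups of such groups $G_n$, and the weight is the least possible $n$.

An amalgam over a procyclic group is proper \cite[Theorem 3.2]{Ri}. So $G_n$ acts on its standard pro-$p$ tree $T$, the vertex stabilizers being the conjugates of $G_{n-1}$ and $A$, and the edge stabilizers the conjugates of $C$. We also use that $G_n$ is torsion-free and that its non-trivial elements have abelian centralizers \cite[Lemma 3.1 and Theorem 5.1]{KZ}.

\begin{proof}[Proof of Theorem B]
Let $G\leq G_n$ have weight $n\geq1$. Decompose $G$ by means of the tree $S$ that Theorem \ref{tree} associates with its action on $T$. The edge groups lie in conjugates of $C$, so they are trivial or infinite procyclic. The vertex groups are finitely generated and lie in conjugates of $G_{n-1}$ or $A$. So the non-abelian ones belong to $\mathcal L$ and have weight at most $n-1$. It remains to treat the case where $G$ is non-abelian but all the vertex groups are abelian.

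We first show that the edge groups are then trivial. Since $n$ is minimal, $A\neq C$. Thus $A$ is not procyclic, and by (F1) it fixes exactly one vertex of $T$. The stabilizer of this vertex is $A$, so $N_{G_n}(A)=A$. If $1\neq K\leq A$, then $C_{G_n}(K)$ is abelian and contains $A$, so it equals $A$. Consequently
\begin{equation}\label{norm}
N_{G_n}(K)=A\qquad\text{whenever } 1\neq K\leq A .
\end{equation}
Suppose that an edge of $S$, with ends $x\neq y$, has stabilizer $K\neq1$. Conjugating in $G_n$, we may assume that $K\leq A$. The abelian groups $G_x$ and $G_y$ contain $K$, so by \eqref{norm} they lie in $G\cap A$. This is a vertex stabilizer, so it fixes a point of $X$. Now \eqref{minimal} gives $G_x=G_y=G\cap A$ and $y=gx$ for some $g\in G$. Then $g$ normalizes $G_x$, so $g\in G\cap A=G_x$ by \eqref{norm}. Hence $y=x$, a contradiction.

Thus $G$ is the free pro-$p$ product of the vertex groups and a free pro-$p$ group. So $G=A_1\amalg\dots\amalg A_q$, where the $A_i$ are non-trivial free abelian pro-$p$ groups of finite rank, and $q\geq2$ because $G$ is non-abelian. Choose an element $c_i$ of a basis of $A_i$. The subgroup $F=\langle c_1,\dots,c_q\rangle$ is free pro-$p$ on the $c_i$, since $G$ maps onto $\langle c_1\rangle\amalg\dots\amalg\langle c_q\rangle$ with $c_i\mapsto c_i$. Consider the star of groups with $F$ at the centre, the $A_i$ at the ends and edge groups $\langle c_i\rangle$. Its presentation shows that its fundamental pro-$p$ group is $G$. Its only non-abelian vertex group is $F$, which has weight $0$. This is the required decomposition.
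\end{proof}

\end{document}
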